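# Sister Trajectories at All Multiplicities and the Flat Regge Envelope of the Superstring

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the high energy expansion, at fixed momentum transfer, of open string tree amplitudes with any number of legs. For generic longitudinal momenta, only the sister trajectories and their daughters occur, to all orders in the energy. The $m$th sister couples precisely when the cumulative light-cone momentum of each cluster changes sign at least $m-1$ times, and we give its factorized residue. In the superstring the sisters are $\frac12+(\alpha't+\frac12)/m$ for odd $m$ and $\frac12+\alpha't/m$ for even $m$, and each is present in an explicit amplitude. Their envelope at large $-t$ is the constant $\frac12$, in place of the bosonic $-\sqrt{-2\alpha't}$. For type II strings the constant is $1$.

&nbsp;

A theory known mainly through its $S$-matrix must reveal its short distance structure in hard collisions. In string theory the simplest such collisions, those at fixed angle, are exponentially rare [1]. A finer probe is the power of $s$ that governs scattering at fixed momentum transfer, followed out to large $-t$. Point-like constituents make this exponent level off. The leading open string trajectory $\alpha(t)=\alpha't+1$ falls without limit, but it does not always control the amplitude. Hoyer, Törnqvist and Webber [2,3] found that multiparticle bosonic amplitudes also contain the flatter sister trajectories

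$$\alpha_m=\frac{\alpha}{m}-\frac{m-1}{2}.\tag{1}$$

Carbon and Thorn [4] traced $\alpha_m$ to the $m$th oscillator mode by repeated Sommerfeld-Watson transformations, and so connected it with the spin content of the spectrum [5]. They observed that the envelope of (1) falls as $-\sqrt{-t}$, the limiting rate allowed by the Cerulus-Martin bound [6], and they inferred that strings have only wee partons. Each step of their iteration needs a fixed singularity at a nonsense point. They exhibited the first of these in the six point amplitude and assumed the rest.

Later work has added to this picture. Basso, Caron-Huot and Sever [7] describe the first sister as a folded string, which is exchanged at six points only for particular orderings. From tables of the spectrum they identify its superstring version as $\frac12+\frac12\alpha't$. Various Regge limits at general multiplicity are studied in [8]. For closed strings, where the first sister was found by Barratt [9], Cantoni, Komatsu and Lee [10] have recently obtained the whole bosonic family from the cylinder amplitude of two D-branes and constructed its vertex operators. They argue from the Riemann-Hurwitz formula that these Reggeons are allowed in trees of high multiplicity, and they leave the superstring open.

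In this note we prove that the list of sisters is complete, find exactly which amplitudes contain each one, and obtain all the sisters of the superstring. The bosonic exponents and the first two superstring trajectories are known, as just described. To our knowledge the completeness theorem, the general coupling rule, and the exchange of the higher superstring sisters in tree amplitudes are new. The last of these changes the conclusion that [4] draws from the envelope.

To state the results, divide $M=I+J$ strings into a right cluster with momenta $p_i$ and a left cluster with momenta $q_j$. All momenta are counted as incoming, and $I,J\ge2$. Choose light-cone axes orthogonal to the momentum transfer $\sum p_i$ and boost the right cluster, $p_i^\pm\to s^{\pm1}p_i^\pm$. This can be done in four dimensions. It preserves the mass shells, momentum conservation, $t$, and all invariants within a cluster, while

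$$2\alpha'p_i\cdot q_j=-s\,a_ib_j+c_{ij}-s^{-1}a_i'b_j'.\tag{2}$$

Here $a_i\propto p_i^+$ and $b_j\propto q_j^-$ are real, and each of the sets $a,b,a',b'$ sums to zero. We assume throughout that *no nonempty proper subset of the $a_i$, or of the $b_j$, sums to zero.* A cyclic ordering with $t$-channel poles gives the Koba-Nielsen integral

$$A(s)=\int_0^1\frac{dz}{z}\,z^{-\alpha}\int dy\,dx\;R(y)L(x)\prod_{i,j}(1-zy_ix_j)^{2\alpha'p_i\cdot q_j},\tag{3}$$

over $0=y_1<\dots<y_I=1$ and $0=x_1<\dots<x_J=1$. For tachyons, $\alpha=\alpha(t)$ and $R=\prod_{i<k}(y_k-y_i)^{2\alpha'p_i\cdot p_k}$, and similarly for $L$. We allow $\alpha$, the $c_{ij}$ and the exponents in $R$ and $L$ to be arbitrary constants. The integral is defined by analytic continuation in them, and we suppose that no fixed invariant sits on a pole.

Let $\kappa_a$ be the number of sign changes in the sequence of partial sums

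$$h_i=a_1+\dots+a_i,\qquad i=1,\dots,I-1,$$

and define $\kappa_b$ in the same way. Our first result is that, as $s\to\infty$ in any sector $\epsilon\le\arg s\le\pi-\epsilon$,

$$A(s)\sim\sum_{m=1}^{m_*}\sum_{l=0}^\infty C_{m,l}\,(-is)^{\alpha_m-l/m},\qquad m_*=1+\min(\kappa_a,\kappa_b).\tag{4}$$

This is a full asymptotic expansion for noninteger $\alpha$. For negative integer $\alpha$, the terms may acquire a single power of $\ln s$. The real axis is excluded, as usual, because of the resonance poles. The limit $m_*$ is sharp: we shall compute $C_{m,0}$ and show that it is not identically zero for any $m\le m_*$.

Our second result is that amplitudes of massless open superstring bosons obey (4) with $\alpha_m$ replaced by

$$\hat\alpha_m(t)=\frac12+\frac{\alpha't+\theta_m/2}{m},\qquad \theta_m=\begin{cases}1,&m\text{ odd},\\0,&m\text{ even},\end{cases}\tag{5}$$

and that $\hat\alpha_m$ has a nonzero coefficient in an amplitude with $2m+2$ legs. We treat closed strings at the end.

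Let us first locate the part of moduli space that can produce a power of $s$. Write the integrand of (3) as $e^{s\Phi}\Omega$, where

$$\Phi=-\sum_{i,j}a_ib_j\ln(1-zy_ix_j)=\sum_{n\ge1}\frac{z^n}{n}P_nQ_n,\qquad P_n=\sum_ia_iy_i^n,\quad Q_n=\sum_jb_jx_j^n.\tag{6}$$

The $n$th term is the exchange of the $n$th mode. In terms of the punctures $w_i=zy_i$ and $w'_j=1/x_j$ we have $\Phi=-\sum a_ib_j\ln(w_j'-w_i)$, which is Möbius invariant.

We use the standard compactification $X$ of the moduli space of $M$ points on the sphere [11]. It is a compact complex manifold. The degenerate spheres form divisors $D_S$ with normal crossings, one for each way of pinching a set $S$ of punctures off from its complement. The closure $K$ of the integration region is a real manifold with corners whose faces lie on these divisors. In local coordinates in which the divisors are $r_S=0$, the form $\Omega$ is $\prod r_S^{\gamma_S-1}$ times an analytic form, and

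$$\Phi=\sum_S\beta_S\ln r_S+\text{analytic},\qquad \beta_S=-\Big(\sum_{i\in S}a_i\Big)\Big(\sum_{j\in S}b_j\Big).\tag{7}$$

The last term of (2) is kept in $\Omega$. It shifts $\gamma_S$ by $O(1/s)$ where $\beta_S\neq0$, and is otherwise a factor analytic in $1/s$. We call a vector field *tangential* if it is a smooth combination of the $r_S\,\partial/\partial r_S$ and the derivatives in the remaining coordinates.

By our assumption, $\beta_S$ vanishes in only two cases. One is the divisor $D_0=\{z=0\}$ that separates the clusters. In the other, a proper subset of a single cluster is pinched off. We claim that *near every point of $X$ outside $D_0$, real or complex, there is a tangential field $V$ with $V\Phi=1$.*

On a divisor with $\beta_S\ne0$, a multiple of $r_S\,\partial/\partial r_S$ will do. At any other point outside $D_0$, the right punctures form at least two blocks at positions $w_A$, with nonzero total weights $a_A$. The left punctures likewise form blocks $w'_B$ with weights $b_B$, and all these positions are distinct. Take them to be finite and consider

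$$T(w)=\sum_A\frac{a_A}{w-w_A}\;\sum_B\frac{b_B}{w-w'_B}.$$

The poles of $T$ are simple, with residues $-\partial\Phi/\partial w_A$ and $-\partial\Phi/\partial w'_B$. If all the residues vanished, $T$ would vanish identically. This is impossible, since neither factor does. Some motion of the blocks therefore changes $\Phi$ to first order, and the claim follows.

For the moment set $s=i\lambda$ with $\lambda\to+\infty$, and divide $K$ into small patches by a smooth partition of unity. In each patch, analytic continuation amounts to treating $r_S^{\gamma_S+s\beta_S-1}$ as a distribution on $r_S\ge0$. Its order is bounded, so the integral grows at most as a fixed power of $\lambda$. In a patch away from $D_0$, integration by parts with $V$ gains a factor $1/\lambda$ and lowers no $\gamma_S$. It can be repeated indefinitely, so such patches contribute less than any power of $\lambda$. The same argument disposes of orderings in which the clusters are interleaved, since their integration regions do not meet $D_0$.

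Near $D_0$ the infinite sum over modes in (6) can be reduced exactly to a finite one. At a given point of $D_0$, suppose the $y_i$ form $B\ge2$ blocks at distinct positions $y_A$. (At a complex point, choose the two punctures fixed at $0$ and $1$ from different blocks.) Let $d_P$ be the least $n$ for which $P_n\ne0$ there. Since $P_0=0$ and the weights $a_A$ are nonzero, the Vandermonde determinant gives

$$1\le d_P\le B-1.\tag{8}$$

The Jacobian of $P_1,\dots,P_{d_P-1}$ with respect to the $B-2$ movable blocks is

$$\frac{\partial P_n}{\partial y_A}=n\,a_Ay_A^{n-1}.\tag{9}$$

It is again of Vandermonde type, and by (8) it has rank $d_P-1$. These $P_n$ can therefore be used as coordinates, together with $z$ and the other $r_S$. The same holds for the $Q_n$ with $n<d_Q$.

Put $d=\min(d_P,d_Q)$ and write

$$\Phi=\sum_{n<d}\frac{z^n}{n}P_nQ_n+z^dG,\qquad G=\frac1dP_dQ_d+O(z).$$

If $d_P<d_Q$, then $P_d\neq0$ and $Q_d$ is a coordinate, so $G$ may replace $Q_d$ as a coordinate. The case $d_Q<d_P$ is symmetric. If $d_P=d_Q$, then $G\ne0$, and we absorb it by multiplying $z$ by $(\pm G)^{1/d}$ and $P_n$ by $(\pm G)^{-n/d}$. In every case there are analytic coordinates in which

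$$\Phi=\sum_{n=1}^{d-1}z^nu_nv_n+z^dg,\tag{10}$$

where $g$ is either $\pm1$ or one more coordinate.

On the real region $K$ there is a stronger bound than (8). Let $h(y)$ be the step function equal to $h_i$ on $(y_i,y_{i+1})$. Summation by parts gives

$$P_n=-n\int_0^1y^{n-1}h(y)\,dy.\tag{11}$$

Thus $h$ is orthogonal to all polynomials of degree at most $d_P-2$. It must then change sign at least $d_P-1$ times, since otherwise one such polynomial would have the sign of $h$ almost everywhere. Closing a gap between punctures cannot create a sign change. Hence $d\le m_*$ everywhere on $K\cap D_0$.

We can now find all the singularities in complex angular momentum. We use the Mellin transform, as is customary for degenerate oscillatory integrals [12]. In a patch with normal form (10), integrate out the coordinates that do not appear in $\Phi$. With $\mu_n=\lambda z^n$, what remains is

$$\int_0^\infty\frac{dz}{z}\,z^{-\alpha}F,\qquad F=\int f\,\exp\Big(i\sum_{n<d}\mu_nu_nv_n+i\mu_dg\Big).\tag{12}$$

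The inner integral is over $u$ and $v$, and over $g$ when it is a coordinate. The function $f$ is smooth in these variables, in $z$ and in $1/\lambda$. It has compact support, which we may take to lie in $z<\frac12$. For one pair of variables, Fourier transformation gives

$$\int du\,dv\,e^{i\mu uv}f(u,v)=\frac{2\pi}{\mu}\int\frac{dk\,dk'}{(2\pi)^2}\,e^{-ikk'/\mu}\,\tilde f(k,k').\tag{13}$$

The last integral is a smooth function of $1/\mu$ down to $1/\mu=0$, where it equals $f(0,0)$.

Take a smooth function $\chi(\mu)$ equal to $1$ for $\mu\le1$ and to $0$ for $\mu\ge2$. For $\lambda=\mu_0\ge2$,

$$1=\sum_{m=0}^{d-1}\big[\chi(\mu_{m+1})-\chi(\mu_m)\big]+\big[1-\chi(\mu_d)\big].\tag{14}$$

Insert the right side into (12). In the $m$th term of the sum, use the variables $\xi=1/\mu_m\le1$ and $\eta=\mu_{m+1}\le2$. Then

$$z=\xi\eta,\qquad \lambda^{-1}=\xi^{m+1}\eta^m,\qquad \mu_n^{-1}=\xi z^{m-n}\ \ (n\le m),\qquad \mu_n=\eta z^{n-m-1}\ \ (n>m).$$

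All of these are monomials with nonnegative powers. Applying (13) to the first $m$ pairs therefore shows that $F$ is $\lambda^{-m}z^{-m(m+1)/2}$ times a smooth function of $\xi$ and $\eta$. The Mellin transform $\int d\lambda\,\lambda^{-\omega-1}$ of this term is consequently

$$\int_0^\infty\frac{d\xi}{\xi}\int_0^\infty\frac{d\eta}{\eta}\;\xi^{(m+1)(\omega-\alpha_{m+1})}\,\eta^{m(\omega-\alpha_m)}\,f_m(\xi,\eta),\tag{15}$$

with $f_m$ smooth and of compact support in the closed quadrant. For $m=0$ the power of $\eta$ is to be read as $-\alpha$; it produces the $t$-channel poles.

In the last term of (14), use $\xi=1/\mu_d$ and $z$. The transform is an integral of $\xi^{\omega+d-1}z^{d(\omega-\alpha_d)}$ against $d\xi\,dz/\xi z$ and a smooth function of compact support. If $g$ is a coordinate, that function vanishes to all orders at $\xi=0$. If $g=\pm1$, it is multiplied by $e^{\pm i/\xi}$, and integration by parts supplies arbitrarily many powers of $\xi$. In both cases only the $z$ integral produces poles.

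A Mellin integral $\int d\xi\,\xi^{c-1}f(\xi)$ of a smooth function of compact support has at most simple poles, at $c=0,-1,\dots$, and decreases faster than any power of $\operatorname{Im}c$. Our transform is therefore meromorphic, with poles only at

$$\omega=\alpha_m-l/m,\qquad 1\le m\le d,\quad l=0,1,\dots,$$

and it decreases rapidly in vertical strips. A pole is at most double. It can be double only if both exponents in (15) are integers, which forces first $\omega$ and then $\alpha$ to be an integer. Moving the inversion contour to the left proves (4) on the imaginary axis. Equation (15), in which only neighboring sisters meet, is the exact form of the iteration proposed in [4].

The same calculation gives the residues. The pole at $\omega=\alpha_m$ receives contributions from two consecutive terms of (14). In both, the smooth factor is evaluated at $z=0$ with $\mu_m$ fixed, and there the two cutoffs add to one. In this limit the modes $n>m$ drop out. By (13), each mode $n<m$ is replaced by

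$$2\pi\,\delta(\mu_nu_n)\,\delta(v_n)=\frac{2\pi n}{\lambda z^n}\,\delta(P_n)\,\delta(Q_n).$$

The right side does not refer to the local coordinates, so the patches can be summed. Set $\nu=\alpha_m+m-1$. For $-1<\operatorname{Re}\nu<0$ the remaining integral over $\mu=\lambda z^m$ is

$$\frac1m\int_0^\infty d\mu\,\mu^{-\nu-1}e^{i\mu P_mQ_m/m}=\frac{\Gamma(-\nu)}{m}\Big(\frac{-iP_mQ_m}{m}\Big)^{\nu}.$$

Doing this integral first is justified by inserting $e^{-\epsilon\mu}$ and using dominated convergence, because $P_m$ and $Q_m$ are coordinates wherever they vanish on the support of the delta functions. We obtain

$$C_{m,0}=\frac{(2\pi)^{m-1}(m-1)!}{m^{1+\nu}}\,\Gamma(-\nu)\sum_{\sigma,\sigma'=\pm}e^{-i\pi\sigma\sigma'\nu/2}\,R_m^\sigma L_m^{\sigma'},\tag{16}$$

$$R_m^\sigma=\int_{\sigma P_m>0}dy\,R(y)\,|P_m|^\nu\prod_{n<m}\delta(P_n),\tag{17}$$

with the corresponding formula for $L^{\sigma'}_m$. Other values of $\nu$ follow by continuation in $\alpha$. For $m=1$, (17) is the familiar Reggeon vertex (compare [13]). For $M=4$ and $a=b=(-1,1)$ we recover the Veneziano asymptotics $\Gamma(-\alpha)(-s)^\alpha$.

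To see that the sisters really couple, we must solve $P_1=\dots=P_{m-1}=0$ inside the integration region. Suppose first that $I=m+1$. For any $0=y_1<\dots<y_{m+1}=1$, these are $m-1$ linear equations for the $m$ heights $h_i$. By (11), every nonzero solution alternates strictly in sign. The solution is then unique up to scale, since two independent solutions would have a combination with a zero entry.

This defines a smooth map from the open simplex of the $y_i$ to the open simplex of alternating heights modulo scale. The map is a local diffeomorphism by (9), since $a_i=h_i-h_{i-1}\neq0$. It is also proper: if a gap closed while the heights stayed in a compact set, the limiting step function would have too few sign changes. A proper local diffeomorphism between open simplices is a covering, hence a bijection.

So for alternating $h_i$ there is exactly one solution, and $P_m\ne0$ there by (8). When $I=J=m+1$ and both sequences of partial sums alternate, (16) has a single term, and it does not vanish.

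For general $I$ with $\kappa_a\ge m-1$, select $m$ alternating heights and close the other gaps. The solution just found persists when those gaps are opened slightly, by (9) and the implicit function theorem. Take real exponents for which (17) converges, with $-1<\nu<0$. The real part of the sum in (16) is then

$$\cos(\pi\nu/2)\,(R_m^++R_m^-)(L_m^++L_m^-)>0.$$

Thus $C_{m,0}$ is a nonzero meromorphic function of the exponents for every $m\le m_*$.

We must still leave the imaginary axis, so that (4) applies on rays arbitrarily close to the physical one. It suffices to show that $A(s)$ is polynomially bounded in every sector $\epsilon\le\arg s\le\pi-\epsilon$. To see this, subtract enough terms of (4) that the remainder is $O(|s|^{-N})$ on the imaginary axis. The remainder is $O(|s|^{N_0})$ in the sector, with $N_0$ independent of $N$. By the Phragmén-Lindelöf theorem the exponent of growth is convex in $\arg s$. In any smaller sector the remainder is therefore $O(|s|^{N_0-cN})$ for some $c>0$, and $N$ is arbitrary.

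In proving the bound we may assume $\operatorname{Re}\gamma_S>0$ on every face of $K$, by a standard integration by parts [14]. Put one puncture at infinity, so that a face is labelled by a set $S$ of consecutive finite punctures, and use the vector field that dilates the gaps within $S$. This expresses $(\gamma_S+s\beta_S)A$ as a sum of integrals of the same type, with coefficients linear in the exponents. Each has an extra factor, the fraction of some interval $[w_k,w_l]$ that lies within the span of $S$, where the interval is not contained in that span. This factor is bounded on $K$ and vanishes on the face. It raises $\gamma_S$ and lowers no other exponent. Finitely many steps suffice, at the cost of a power of $|s|$.

We now rotate the contour so as to rotate the value of $\Phi$. Since the $a_ib_j$ are real, $H=\operatorname{Re}\Phi$ is single valued on the complex moduli space. On a neighborhood $U$ of $D_0$ there is a single valued branch $\Phi_0$ that vanishes on $D_0$ and agrees with (6) on $K$. In the coordinates (10), the tangential field

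$$E=\frac zd\,\frac{\partial}{\partial z}+\sum_{n<d}\Big(1-\frac nd\Big)u_n\frac{\partial}{\partial u_n}$$

satisfies $E\Phi_0=\Phi_0$. Partitions of unity give a smooth tangential $E$ with this property on $U$, and a smooth tangential $V$ with $V\Phi=1$ on $X\setminus D_0$. Let $\rho$ be a cutoff supported in $U$ and equal to one near $D_0$. For $|\tau|\le\tau_0=(\pi-\epsilon)/2$, let $\mathcal F_\tau$ be the flow with complex velocity

$$W_\tau=i\rho E+i(1-\rho)\,\frac{e^{i\tau}H}{\cos\tau}\,V.\tag{18}$$

Along a path that starts at a point of $K$ with $\Phi=\phi$, the equation $d\Phi/d\tau=W_\tau\Phi$ has the solution

$$\Phi=e^{i\tau}\phi,\tag{19}$$

as long as the path is on the branch $\Phi_0$ whenever it meets the support of $\rho$. This condition cannot fail if the support is small enough. A path that obeys (19) up to a time at which it meets the support has $|\phi|=|H|/\cos\tau$ small. Outside a fixed smaller neighborhood of $D_0$ its speed is $O(|\phi|)$. It therefore cannot have come from outside $U$, and it has stayed on the branch $\Phi_0$.

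Measure lengths with a Hermitian metric on the bundle of tangential fields over $X$. This metric is complete on the complement of the divisors, and $|\Omega|$ decays exponentially with distance along $K$. By compactness of $X$, the differentials $dH$ and $d\ln|\Omega|$ are bounded, while $W_\tau$ and its first derivatives are $O(1+|H|)$. Hence the flow exists for $|\tau|\le\tau_0$, and Gronwall's inequality gives

$$|\mathcal F_\tau^*\Omega|\le C\,e^{C|\tau|(1+|\phi|)}\,|\Omega|.\tag{20}$$

Deform the part of $K$ with $\phi>0$ by $\mathcal F_{\tau}$ and the part with $\phi<0$ by $\mathcal F_{-\tau}$, for $0\le\tau\le\tau_0$. For $s=i\lambda$ we have $|e^{s\Phi}|=e^{-\lambda|\phi|\sin\tau}$. At large $\lambda$ this overcomes the growth in (20), so there are no boundary terms at infinity. The common boundary $\phi=0$ moves within the complex hypersurface $\Phi=0$, on which a holomorphic form of top degree vanishes. By Stokes' theorem the integral is unchanged.

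On the final contour $\arg\Phi=(\pi\mp\epsilon)/2$. Throughout the sector we then have $|e^{s\Phi}|\le e^{-|s\phi|\sin(\epsilon/2)}$. By (20), the deformed integral is analytic and bounded there for large $|s|$. It equals $A(s)$ by uniqueness of analytic continuation. This completes the proof of (4).

We turn to the superstring, where the world sheet fermions change the intercepts. Consider $M$ massless Neveu-Schwarz states with polarizations $\zeta$. Take $\alpha't$, and $\alpha'$ times each squared subenergy within a cluster, to be noninteger. Up to normalization, the two vertices at $0$ and $\infty$ are $\zeta\cdot\psi\,e^{ip\cdot X}$, and the others are

$$(\zeta\cdot\dot X+p\cdot\psi\;\zeta\cdot\psi)\,e^{ip\cdot X}.$$

Wick's theorem expresses the amplitude as a finite sum of integrals (3). Scaling the right punctures by $z$ shows that a given term carries

$$\frac{dz}{z}\,z^{-\alpha't-\frac12+N},$$

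where $N$ is the total conformal weight of those right fields $\psi$ and $\dot X$ that are contracted with the left cluster. The right cluster contains an odd number of fermions, so $N$ is half an odd integer.

Choose the gauge $\zeta_i^+=0$ on the right and $\zeta_j^-=0$ on the left. The only scalar products that grow with $s$ are then the $p_i\cdot q_j$. Outside the Koba-Nielsen factor they arise only when $p_i\cdot\psi$ is contracted with $q_j\cdot\psi$. Collect the terms in which the growing part $-sa_ib_j$ is used exactly $k$ times, between given sets of $k$ right and $k$ left fermions. Fermi statistics turns the sum over their pairings into a Cauchy determinant,

$$\det\frac1{1-zy_ix_j}=z^{k(k-1)/2}\,\frac{\Delta(y)\Delta(x)}{\prod_{i,j}(1-zy_ix_j)},\tag{21}$$

where $\Delta$ is the Vandermonde determinant of the chosen set.

The collected term is again of the form (3), but its effective $N$ is now at least $k/2+k(k-1)/2=k^2/2$. Since $N$ is half an odd integer, the term is $s^k$ times an integral with

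$$\alpha=\alpha't-\tfrac12(k^2-\theta_k)-n,\qquad n\in\{0,1,2,\dots\},$$

and its coefficient is a polynomial in $1/s$. By (4), its $m$th family of powers begins at

$$k+\frac\alpha m-\frac{m-1}2=\frac12+\frac{\alpha't}{m}+\frac{\theta_k-(k-m)^2}{2m}-\frac nm.\tag{22}$$

The integer $\theta_k-(k-m)^2$ is congruent to $\theta_m$ modulo two and never exceeds it. Equality holds at $k=m$ for odd $m$, and at $k=m,\,m\pm1$ for even $m$. Every power in the amplitude is therefore of the form $\hat\alpha_m-l/m$ with $m\le m_*$, as stated in (5).

Supersymmetry might still cancel the leading term, so let us exhibit an amplitude in which it does not. Take $I=J=m+1$ with alternating partial sums, and let all the momenta lie in four dimensions. Real null momenta of this kind exist for any $t<0$. Indeed, the only condition to be met is $\sum\mathbf p_i^2/p_i^+=0$ at fixed transverse momentum $\sum\mathbf p_i$, and the left side takes both signs. Give every string the same unit polarization $e$, orthogonal to those four dimensions.

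Only $m$ right vertices contain $p\cdot\psi$, so $k\le m$. For even $m$, a term with $k=m-1$ could reach $\hat\alpha_m$ only if no further right field were contracted with the left cluster. But the one remaining vertex contains either $p\cdot\psi$ or $e\cdot\dot X$, and neither has a partner available in its own cluster. So for either parity of $m$, only $k=m$ contributes.

In that term the fields $e\cdot\psi$ give a free fermion correlator of all $2m+2$ punctures. Its leading term as $z\to0$ factorizes. On the right it leaves the correlator $\Pi(y)$ of a free fermion at $y_1,\dots,y_{m+1}$, with one more insertion at infinity if $m$ is even. Up to a nonzero constant, the coefficient of $(-is)^{\hat\alpha_m}$ is thus (16) with $\nu=\hat\alpha_m-1$ and

$$R(y)=\Delta(y_2,\dots,y_{m+1})\,\Pi(y)\prod_{i<k}(y_k-y_i)^{2\alpha'p_i\cdot p_k},\tag{23}$$

and similarly on the left.

The product of two independent real fermions is the current of a free boson. For real distinct points it follows that

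$$\Pi(y)^2=\sum_{\text{pairings}}\ \prod_{(ik)}\frac1{(y_i-y_k)^2}>0,$$

where a pair containing the point at infinity counts as one. The delta functions in (17) evaluate (23) at the single interior point found above, so the coefficient is nonzero.

For odd $m$, the trajectory $\hat\alpha_m$ lies strictly above all the earlier ones as soon as $\alpha't<-\frac12$. For even $m$ it does so when $\alpha't<-m/2$. In these ranges it is the true exponent of the amplitude. The case $m=2$ confirms the trajectory quoted in [7]. At eight points we find

$$\hat\alpha_3=\tfrac23+\tfrac13\alpha't,$$

whereas the bosonic string has $\alpha_3=-\frac23+\frac13\alpha't$.

Closed strings need only small changes, provided we keep $s=i\lambda$ on the imaginary axis. The integrand is now the product of a holomorphic and an antiholomorphic copy of the open string integrand, with $\alpha'\to\alpha'/4$. The phase is $2\lambda\operatorname{Re}\Phi$, and the integral runs over all of $X$. We constructed $V$ and the normal form (10) at complex points as well as real ones, so both apply.

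For complex $u$ and $v$, the prefactor in (13) becomes $\pi^2/|\mu|^2$. We use $|z|$ in (14) and integrate over $\arg z$. In the last term, when $g$ is constant, stationary phase in $\arg z$ gives $\xi^{1/2}e^{\pm2i/\xi}$ times smooth functions, which again produce no poles. The leading exponents of the two copies simply add. With $t$ and the subenergies noninteger in units of $4/\alpha'$, the expansion therefore contains only the trajectories

$$\frac{2+\alpha't/2}{m}-(m-1)\quad\text{(bosonic)},\qquad\quad 1+\frac{\alpha't/2+\theta_m}{m}\quad\text{(type II)},\tag{24}$$

and powers lower by multiples of $1/m$. The sign condition is absent, and (8) gives $m\le\min(I,J)-1$.

Each of these trajectories occurs at $I=J=m+1$, with external tachyons in the bosonic case and polarizations $e\otimes e$ in type II. The integral over the $m$th mode is now

$$\int d^2\mu\,|\mu|^{-2\nu-2}e^{2i\operatorname{Re}\mu}=\pi\,\frac{\Gamma(-\nu)}{\Gamma(1+\nu)}\neq0,$$

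and the vertex (17) becomes $\int d^2y\,|R|^2|P_m|^{2\nu}\prod_{n<m}\delta^2(P_n)$. By (8) and (9), every complex solution of the constraints has distinct punctures and is simple. Bézout's theorem then gives exactly $(m-1)!$ solutions. For tachyons the vertex is a sum of positive terms, whatever the signs of the $a_i$.

For type II the vertex vanishes only if $\Pi$ vanishes at every solution. The elementary symmetric functions of these values of $\Pi$ are rational in the $a_i$. They are not all zero for alternating partial sums, where one solution is real. The vertex is therefore nonzero for generic $a_i$ in every kinematic region.

The bosonic exponents in (24) are those of [10], so the tree level exchanges allowed there do take place. The odd type II intercepts $1+1/m$ can also be recognized in Bachas's absorptive phase shift for moving D-branes [15], whose $m$th term grows as $s^{1/m}$ up to logarithms.

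In conclusion, let us see what becomes of the interpretation in [4]. The association of the $m$th sister with the $m$th mode is exact at leading order. In (17) that mode carries the complex power, the lower modes appear as constraints, and the higher ones are absent.

For open strings, however, few processes can meet the constraints. Each positive run of the $h_i$ begins with an incoming string, and each negative run is ended by one. A cluster with $n$ incoming strings therefore has $m_*\le2n$. In a collision of two open strings, only the first two trajectories are exchanged in this limit, however many particles are produced. Closed strings have no such restriction.

The square root envelope is special to the bosonic string. In the superstring, the determinant (21) describes the filling of the fermionic modes $\frac12,\frac32,\dots,m-\frac12$. Each adds a unit of spin at a lower cost in mass than the $m$th bosonic mode, and together they cancel the downward shift of order $m/2$ in (1). All the odd sisters pass through the point $\alpha't=-\frac12$, $\hat\alpha=\frac12$, and

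$$\sup_m\hat\alpha_m(t)=\max\big(1+\alpha't,\ \tfrac12\big).\tag{25}$$

For type II strings the envelope is $\max(2+\alpha't/2,\,1)$.

Each individual tree amplitude still has a linearly falling exponent. Our estimates are not uniform in $M$ or $t$, so (25) does not establish a power law at fixed angle or in an inclusive cross section. It does show that the effective trajectory of the superstring, defined as in [4], levels off at large $-t$, which is the behavior that was there taken to signal hard constituents.
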